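\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mc}[1]{\mathcal #1}

\begin{document}
\title[Flat traces at polynomial times]{Flat traces for a random partially expanding map at polynomial times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an expanding map of the circle and let $\tau=\tau_0+\delta\tau$ be a Gaussian perturbation of a continuous function. Gossart proved that the flat traces of the powers $\mc L_\xi^n$ of the operator $\mc L_\xi u=e^{\ii\xi\tau}u\circ E$ are asymptotically Gaussian for $n\le c\log\xi$. We prove this, with convergence of all moments, for $n\le\xi^\alpha$ and every $\alpha<\kappa/H$. Here $H$ is the regularity exponent of $\delta\tau$, and $\kappa\in(0,\frac12]$ is given by an explicit formula in terms of topological pressure. The exponent is optimal for every $E$: beyond it, convergence in law fails for a generic continuous $\tau_0$, and the variance diverges for smooth $\tau_0$. We also obtain the Gaussian law for a typical realization of $\tau$ when $\xi$ is drawn from a bounded window.
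\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines for how long the flat traces of a randomly perturbed partially expanding map remain Gaussian. The map is the skew product $(x,y)\mapsto(E(x),y+\tau(x))$ over an expanding map of the circle. It is a discrete time analogue of the semi-flows studied by Tsujii \cite{Ts}. Faure \cite{Fa} proved a spectral gap for its transfer operator at high frequency $\xi$ in the variable $y$, under a condition whose genericity is established in \cite{NTW}.

Motivated by the Bohigas--Giannoni--Schmit conjecture \cite{BGS}, Gossart \cite{Go1} proved a central limit theorem for the flat traces when $\tau$ is random, and then extended it to Anosov base maps \cite{Go2}. Both theorems stop at a multiple of the Ehrenfest time $\log\xi$, and to our knowledge no longer range has been obtained since. The proofs make the phases of all periodic orbits almost independent. This cannot be done much later, because the number of orbits is exponential in the time. Random perturbations are also used by Moy \cite{Mo} to study smoothed spectral statistics of Schr\"odinger operators.

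At longer times one has to deal with distinct orbits that visit almost the same points in a different order. These are the partner orbits of Sieber and Richter \cite{SR}, which correct Berry's diagonal approximation \cite{Be}. For the baker's map, Gutkin and Osipov counted them at a fixed spatial resolution \cite{GO1}, and at growing resolution on the basis of a universality conjecture for random matrices \cite{GO2}. Our main task is to bound their contribution unconditionally, for any expanding circle map, in the whole range of exponents where it is negligible.

\subsection{Expanding map}
Let $E$ be a smooth map of degree $l$ of $\T=\mathbb R/\mathbb Z$ with $E'>1$. We write $M=\sup E'$, $J=\log E'$ and $\Fix_n=\{x:E^nx=x\}$. Birkhoff sums are denoted by $\phi^n_x=\sum_{s<n}\phi(E^sx)$. Let
\[P(t)=\lim_{n\to\infty}\frac1n\log\sum_{x\in\Fix_n}e^{-tJ^n_x}\]
be the topological pressure of $-tJ$. We define
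\begin{equation}\label{kappa}
\beta(t)=\frac{2P(t)}{P(2)},\qquad \kappa(t)=\frac{\beta(t)-t}{\beta(t)-1},\qquad \kappa=\sup_{t>2}\kappa(t).
\end{equation}
One has $0<\kappa\le\frac12$, and $\kappa=\frac12$ for $E(x)=lx$ (Lemma \ref{lemkappa}).

\subsection{Transfer operator and flat trace}
For $\xi>0$ and a real continuous function $\tau$, the operator $\mc L_{\xi,\tau}u=e^{\ii\xi\tau}u\circ E$ has flat traces (see \cite[Appendix C]{Go1})
\[\mathrm{Tr}^\flat\mc L^n_{\xi,\tau}=\sum_{x\in\Fix_n}\frac{e^{\ii\xi\tau^n_x}}{(E^n)'(x)-1}.\]
With $l_x$ the prime period of $x$, the normalization of \cite{Go1} is
\[A_n=\Big(\sum_{x\in\Fix_n}\frac{l_x}{((E^n)'(x)-1)^2}\Big)^{-1/2}.\]

\subsection{Gaussian random fields}
Let $\delta\tau=\sum_{p\in\mathbb Z}c_pe^{2\ii\pi p\cdot}$, where $c_{-p}=\overline{c_p}$ and the $c_p$, $p\ge0$, are independent centered Gaussian variables, complex and rotation invariant for $p\geq1$. Put $\sigma_p^2=\Ex|c_p|^2$. We assume throughout that $\sigma_p>0$ for $p\ne0$ and that $\sigma_p^2=O(|p|^{-2-\varepsilon})$ for some $\varepsilon>0$, which makes $\delta\tau$ almost surely continuous. The number of modes that are effective at frequency $\xi$ is
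\begin{equation}\label{Nxi}
N(\xi)=\max\{N\in\mathbb N:\ \xi^2p^2\sigma_p^2\ge N\text{ for all }1\le p\le N\}.
\end{equation}
It tends to infinity with $\xi$. If $\sigma_p^2\ge c|p|^{-2H-1}$ for some $H>\frac12$, then $N(\xi)\ge c'\xi^{1/H}$ for large $\xi$.

\subsection{Results}
Given a real function $\tau_0\in\mc C^0(\T)$, we write
\[\tau=\tau_0+\delta\tau,\qquad T_{n,\xi}=A_n\mathrm{Tr}^\flat\mc L^n_{\xi,\tau}.\]
The main theorem of \cite{Go1} assumes that $\tau_0\in\mc C^k$ and $\sigma_p^2\ge c|p|^{-2H-1}$, with $H=k+\frac12+\frac\epsilon2$. It states that $T_{n,\xi}$ converges in law to the standard complex Gaussian $\mc N_{\mathbb C}(0,1)$ as $n\to\infty$ with
\[n\le c_0\frac{\log\xi}{\log l+H\log M},\qquad c_0<1.\]

\begin{theorem}\label{main}
Let $0<\alpha<\kappa$ and $a,b\in\mathbb N$. There are $C,c>0$ such that, for every $\tau_0\in\mc C^0(\T)$ and every $n\le N(\xi)^\alpha$,
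\[\Big|\Ex\big[T_{n,\xi}^a\overline{T_{n,\xi}}^{\,b}\big]-a!\,\one_{a=b}\Big|\le Cn^{-c}.\]
Hence $T_{n,\xi}\to\mc N_{\mathbb C}(0,1)$ in law as $n\to\infty$ in this range. In particular, if $\sigma_p^2\ge c|p|^{-2H-1}$, the convergence holds for
\[n\le\xi^{\alpha},\qquad\text{for every }\alpha<\kappa/H.\]
\end{theorem}

The exponent $\kappa/H$ cannot be increased.

\begin{theorem}\label{sharp}
Assume that $\sigma_p^2\le C|p|^{-2H-1}$ with $H>\frac12$. Let $\alpha>\kappa/H$ and $\xi_n=n^{1/\alpha}$.
\begin{enumerate}
\item For every $\tau_0$ in a residual subset of $\mc C^0(\T)$, $|T_{n,\xi_n}|\to\infty$ in probability along a subsequence.
\item If $\sum_{p\ne0}|\hat\tau_0(p)|^2/\sigma_p^2<\infty$, there is $c>0$ such that $\Ex|T_{n,\xi_n}|^2\ge e^{cn}$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $\sigma_p^2\asymp|p|^{-2H-1}$. Then $\kappa/H$ is the exact threshold for convergence in law for all continuous $\tau_0$. It is also the exact threshold for convergence of moments for each individual $\tau_0\in\mc C^\infty$, since (2) applies to these functions. For $E(x)=lx$ and in the notation of \cite{Go1}, the threshold is $n=\xi^{1/(2k+1+\epsilon)}$.
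\end{remark}

\begin{remark}
Theorem \ref{main} also covers smooth and analytic fields, which the hypothesis of \cite{Go1} excludes. For example, $\sigma_p=\exp(-|p|^{1/g})$ gives $N(\xi)\asymp(\log\xi)^g$. We do not claim optimality for such fields.
\end{remark}

The experiments reported in \cite[Section 4]{Go1} suggest that the Gaussian law persists when $\tau$ is fixed and $\xi$ is drawn from a bounded window. We prove this for most realizations of $\tau$.

\begin{theorem}\label{window}
Let $0<\alpha<\kappa$, $L>0$ and $\tau_0\in\mc C^0(\T)$. Let $\zeta$ be uniform on $[\xi,\xi+L]$ and independent of $\delta\tau$. As $n\to\infty$ with $n\le N(\xi)^\alpha$, the conditional law of $T_{n,\zeta}$ given $\delta\tau$ converges weakly to $\mc N_{\mathbb C}(0,1)$, in probability.
\end{theorem}

\subsection{Sketch of proof}
\begin{enumerate}
\item A moment of $T_{n,\xi}$ is a sum over pairs $(X,Y)$ of families of periodic orbits. We match the points of $X$ with those of $Y$ at a scale slightly above $1/N(\xi)$. Each unmatched point makes the Gaussian average smaller by a factor $e^{-n^\eta}$.
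\item If all points are matched and $X$ never comes close to itself, then $Y$ consists of the same orbits as $X$. These pairs give the Gaussian moments.
\item Otherwise we describe $Y$ by following $X$ backwards in time and recording a choice at each close return. Encodings of this kind are classical in the trace method \cite{FK}. Choices made in regions that $X$ visits only a few times cost less than what is gained from the rarity of close returns.
\item In regions that are visited many times, we record whole pieces of the itinerary of $Y$ instead. Their cost is balanced against the weight of the analogous pieces of $X$. This step produces the exact value of $\kappa$.
\item Conversely, there are invariant sets of dimension slightly above $\kappa$ whose orbits, if they were in phase, would contribute much more than $A_n^{-1}$. The field $\xi\,\delta\tau$ has about $\xi^{\kappa/H}$ degrees of freedom on such a set, and these cannot prevent coherence once $n$ is larger. These sets play a role similar to that of the tangles in \cite{Fr}.
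\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{sec2}

We use the symbolic coding and the standard estimates recalled in Appendix \ref{app}. Put $\rho=e^{P(2)/2}<1$. For a word $u$ and for $x\in\Fix_n$, define
\[w(u)=\rho^{-|u|}|I_u|,\qquad w(x)=\frac{\rho^{-n}}{(E^n)'(x)-1}.\]
By \eqref{dist} and \eqref{press}, $w(x)$ is comparable to the weight of the first $n$ symbols of $x$, and
\begin{equation}\label{gibbs}
w(uv)\asymp w(u)w(v),\qquad\sum_{|u|=k}w(u)^2\asymp1,\qquad\Omega_n:=\sum_{x\in\Fix_n}w(x)^2\asymp1.
\end{equation}
Let $\nu$ be the probability on $\Fix_n$ with masses $w(x)^2/\Omega_n$, and let $\chi_n(v)=\int e^{\ii v\tau^n_x}\,d\nu(x)$. Since $\chi_n(0)=1$, Theorem \ref{main} is the case $L=0$ of the following statement, together with the method of moments.

\begin{proposition}\label{moments}
Let $0<\alpha<\kappa$, $L\ge0$ and $a,b\in\mathbb N$. There is $c>0$ such that, uniformly in $\tau_0$, in $n\le N(\xi)^\alpha$ and in $\xi_k,\xi_k'\in[\xi,\xi+L]$,
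\[\Ex\Big[\prod_{k=1}^aT_{n,\xi_k}\prod_{k=1}^b\overline{T_{n,\xi'_k}}\Big]=\one_{a=b}\sum_{\varsigma\in\mathfrak S_a}\Ex\prod_{k=1}^a\chi_n(\xi_k-\xi'_{\varsigma(k)})+O(n^{-c}).\]
\end{proposition}

We may assume that $a\ge\max(b,1)$ and that $n$ is large. In this section, positive constants $C,c$ may change from line to line. They depend only on $E$, $(\sigma_p)$, $\alpha$, $L$, $a$ and $b$.

\subsection{Scales and cells}
Fix $t>2$ and $\alpha'$ with $\alpha<\alpha'<\kappa(t)$, and set $h=n^{-1/\alpha'}$. Since $\alpha'<\frac12$, we have $n^2h\to0$. A \emph{cell} is a word $u$ with $|I_u|\le h$, none of whose proper prefixes has this property. We identify $u$ with $I_u$. The cells partition the circle into intervals of size comparable to $h$, and their lengths as words are comparable to $\log n$. Let $r$ be the largest of these lengths, and put
\[j=\lceil\sqrt r\,\rceil,\qquad h_0=\tfrac1{10}M^{-2j}h=n^{-1/\alpha'-o(1)}.\]
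For a set $S$ of cells, write $w(S)=\sum_{u\in S}w(u)$.

\begin{lemma}\label{cells}
There is $\epsilon>0$ such that every set $S$ of $O(n)$ cells satisfies
\[\sum_{u\in S}w(u)^2\le Cn^{-1-\epsilon},\qquad w(S)^2\le Cn^{-\epsilon}\,\frac{|S|}n.\]
\end{lemma}
\begin{proof}
Let $\beta=\beta(t)$, so that $\beta>t>2$ and $\rho^\beta=e^{P(t)}$. By \eqref{press},
\[\sum_{u\text{ cell}}w(u)^\beta\le h^{\beta-t}\sum_{k\le r}e^{-kP(t)}\sum_{|u|=k}|I_u|^t\le Crn^{-(\beta-1)\kappa(t)/\alpha'}.\]
Hence $\|w\|_\beta^2\le Cn^{-2+2/\beta-\epsilon}$ for some $\epsilon>0$. H\"older's inequality bounds the two quantities by $|S|^{1-2/\beta}\|w\|_\beta^2$ and $|S|^{2-2/\beta}\|w\|_\beta^2$ respectively. We conclude using $2-2/\beta\ge1$.
\end{proof}

\subsection{Close returns are rare}
A \emph{configuration} is an element $X=(x_1,\dots,x_a)$ of $\Fix_n^a$, and its weight is $w(X)=\prod_kw(x_k)$. We also write $\nu$ for the product measure on configurations. An \emph{index} is a pair $i=(k,s)$ with $1\le k\le a$ and $0\le s<n$. Indices are ordered lexicographically, and $i+1$ means $(k,s+1\bmod n)$.

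Put $X_i=E^sx_k$. The \emph{symbol at $i$} is the first symbol of the itinerary of $X_i$. Let $u_i(X)$ be the cell containing $X_i$. This word occupies the positions $[s,s+|u_i(X)|)$ of the itinerary of $x_k$, which we call the \emph{block} at $i$. An index is \emph{inner} if $s\le n-r$, in which case its block lies in $[0,n)$.

\begin{lemma}\label{blocks}
Let $i_1<\dots<i_q$ be inner indices. For $1\le m\le q$, let $f_m\ge0$ be a function on cells, which may depend on the symbols of $X$ at the indices smaller than $i_m$. Assume that $\sum_uw(u)^2f_m(u)\le B$ always holds. Let $\mc D$ be the event that those of the $q$ blocks which lie in the same orbit are disjoint. Then
\[\int_{\mc D}\prod_{m=1}^qf_m(u_{i_m}(X))\,d\nu(X)\le(CB)^q.\]
\end{lemma}
\begin{proof}
Let $q\geq1$. Cut the $a$ words of length $n$ coding $X$ into the $q$ blocks and at most $q+a$ gaps. By \eqref{gibbs}, the mass of $X$ is at most $C^q$ times the product of $w^2$ over the pieces. Sum over the pieces from the last to the first. The length of a gap is determined by the preceding pieces, so each gap contributes at most $C$ by \eqref{gibbs}. Each block contributes at most $B$.
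\end{proof}

Let $D_X(i)=\#\{i':d(X_i,X_{i'})\le h\}$. We call $i$ \emph{crowded} if $D_X(i)\ge2$, and we let $R(X)$ be the number of crowded indices.

\begin{lemma}\label{crowd}
For every $R\ge1$, we have $\nu(R(X)=R)\le e^{-c(R+r)}$.
\end{lemma}
\begin{proof}
Call $i$ \emph{late} if $d(X_i,X_{i'})\le h$ for some $i'<i$. The crowded indices that are not late give points more than $h$ apart, and each of these points is within $h$ of a late one. A late point serves at most two of them, so at least $R/3$ indices are late.

Applying $E^s$ to all the $x_k$ preserves $\nu$ and $R(X)$. On average over $0\le s<n$, at most $Rr/n$ crowded indices are not inner. For at least half of the values of $s$ there are thus at most $R/6$ of them. So $\nu(R(X)=R)$ is at most twice the probability that there are at least $R/6$ late inner indices. In that event we can select greedily $q=\lceil R/(6r)\rceil$ late inner indices with disjoint blocks.

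If $i=(k,s)$ is late, then $u_i(X)$ belongs to a set of $O(n)$ cells determined by the symbols before $i$. Indeed, those symbols determine the orbits of $x_1,\dots,x_{k-1}$. For $s'<s$ they also determine a word $v$ with $X_{(k,s')}=g_v(X_i)$. The function $y-g_v(y)$ maps $[0,1]$ into $[-1,1]$ and has derivative at least $1-1/\inf E'$. So the condition $d(y,g_v(y))\le h$ confines $y$ to three intervals of size $O(h)$.

Lemmas \ref{cells} and \ref{blocks} now bound the probability by $2(an)^q(Cn^{-1-\epsilon})^q\le n^{-\epsilon q/2}$. Finally, $q\log n\ge c(R+r)$.
\end{proof}

A point with $l_x<n$ has crowded indices. Lemma \ref{crowd} with $a=1$ therefore gives
\begin{equation}\label{An}
(A_n\rho^n)^{-2}=n\Omega_n(1+O(n^{-c})).
\end{equation}

\subsection{Matching two families of orbits}
For $X\in\Fix_n^a$ and $Y\in\Fix_n^b$, consider the signed measure
\[\mu=\sum_{k,s}\xi_k\,\mathrm{Dirac}(X_{(k,s)})-\sum_{k,s}\xi'_k\,\mathrm{Dirac}(Y_{(k,s)}).\]
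The left side of Proposition \ref{moments} equals
\begin{equation}\label{expand}
(A_n\rho^n)^{a+b}\sum_{X,Y}w(X)w(Y)\,\Ex e^{\ii\mu(\tau)}.
\end{equation}
A \emph{matching} is an injection $\pi$ from a set of indices of $Y$ to the indices of $X$ such that $d(Y_i,X_{\pi(i)})\le h_0$. If $a=b$, let $U=U(X,Y)$ be the number of indices of $Y$ left unmatched by a largest matching. It is symmetric in $X$ and $Y$. If $a>b$, set $U=n$.

\begin{lemma}\label{match}
There is $\eta>0$ such that $|\Ex e^{\ii\mu(\tau)}|\le e^{-n^\eta U}$.
\end{lemma}
\begin{proof}
The left side is $e^{-V/2}$, where $V=\sum_p\sigma_p^2|\hat\mu(p)|^2$. We may assume that $U\ge1$.

Suppose that $a=b$. By the deficiency form of Hall's marriage theorem, $U$ is the maximum over sets $A$ of indices of $X$ of
\[|A|-\#\Big\{i:Y_i\in\bigcup_{i'\in A}\overline B(X_{i'},h_0)\Big\}.\]
Take a maximizer $A$. This quantity is additive over the arcs forming the connected components of the union. After discarding the arcs that contribute zero, at most $U$ arcs remain. If $a>b$, we take instead the components of the closed $h_0$-neighbourhood of all the points of $X$ and $Y$. There are $O(U)$ of them.

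In both cases, shorten each arc by $h_0/2$ at both ends. Convolve the indicator function of the resulting set with a fixed smooth probability density rescaled to $[-h_0/2,h_0/2]$. We obtain $\phi:\T\to[0,1]$ with
\[\sum_i\phi(X_i)-\sum_i\phi(Y_i)\ge U,\qquad\|\phi'\|_2^2\le\frac{CU}{h_0},\qquad\int\phi\le Cnh_0,\]
and $\|\phi^{(m)}\|_\infty\le C_mh_0^{-m}$ for all $m$.

Write $N=N(\xi)\ge n^{1/\alpha}$. Since $\alpha<\alpha'$, we have $Nh_0\ge N^{c}$. Hence $\psi=\sum_{0<|p|\le N}\hat\phi(p)e^{2\ii\pi p\cdot}$ satisfies
\[\|\phi-\psi\|_\infty\le Cnh_0+C_mN(Nh_0)^{-m}=o(1/n)\]
for a large fixed $m$. Moreover $n\le N^\alpha\le(\sigma_1\xi)^{2\alpha}$, so $n=o(\xi)$. It follows that
\[|\mu(\psi)|\ge\xi(U-o(1))-CnL\ge\xi U/2.\]
On the other hand, the Cauchy--Schwarz inequality and \eqref{Nxi} give
\[|\mu(\psi)|^2\le V\sum_{0<|p|\le N}\frac{|\hat\phi(p)|^2}{\sigma_p^2}\le V\frac{\xi^2}N\|\phi'\|_2^2\le CV\frac{\xi^2U}{Nh_0}.\]
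Thus $V\ge cNh_0U\ge2n^\eta U$ for some $\eta>0$.
\end{proof}

If $a>b$, then \eqref{expand} is $O(e^{Cn-n^{1+\eta}})$ and Proposition \ref{moments} is proved. From now on $a=b$.

\subsection{Counting partner orbits}
Let $S(X)$ be the set of cells that meet $\overline B(X_i,h)$ for some $i$ with $D_X(i)>r^2$.

\begin{lemma}\label{size}
$|S(X)\cup S(Y)|\le C(R(X)+U(X,Y))/r^2$.
\end{lemma}
\begin{proof}
Divide the circle into arcs of size between $h/4$ and $h/2$. Each cell under consideration is within $O(h)$ of an arc that contains more than $r^2/10$ of the $X_i$, or more than $r^2/10$ of the $Y_i$. In the first case these indices are crowded. In the second case, fix a largest matching. If two of these indices are matched, their partners are within $h/2+2h_0\le h$ of each other. So all of them but at most one are either unmatched or matched to a crowded index of $X$. The number of such arcs is therefore $O((R(X)+U)/r^2)$.
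\end{proof}

Given a set $S$ of cells and a configuration $X$, scan each orbit from $s=0$ to $s=n-1$. Select the block at $(k,s)$ whenever $u_{(k,s)}(X)\in S$ and $s$ is not covered by a block already selected in that orbit. Let $v_1,\dots,v_q\in S$ be the words of the selected blocks, in order, and put
\[\Phi_S(X)=\prod_{m=1}^q\frac{2e\,l^j\,w(S)}{w(v_m)}.\]
Each factor lies between $1$ and $n^C$. The next two lemmas show that $\Phi_S$ is small on average, and that it pays for the choices made in $S$.

\begin{lemma}\label{Phi}
There is $\theta>0$ such that $\int\Phi_S^{1+\theta}d\nu\le e^{Cr|S|}$ whenever $|S|\le n$.
\end{lemma}
\begin{proof}
This is clear if $S$ is empty. Otherwise, only $O(1)$ selected blocks start at indices that are not inner, and they contribute at most $n^C\le e^{Cr}$. For the others we use the function $f(u)=\one_S(u)(2el^jw(S)/w(u))^{1+\theta}$. Since $l^j=n^{o(1)}$, Lemma \ref{cells} gives, for small $\theta$,
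\[\sum_uw(u)^2f(u)\le n^{C\theta}\,2el^j\,w(S)^2\le|S|/n.\]
We sum Lemma \ref{blocks} over all sets of starting indices and obtain the bound $\sum_q\binom{an}q(C|S|/n)^q\le e^{C|S|}$.
\end{proof}

\begin{lemma}\label{code}
Let $X$ be a configuration with $R(X)=R$, let $S\supset S(X)$, and let $U\ge0$. Then
\[\sum_{Y:\ U(X,Y)=U}\Phi_S(Y)^{-1}\le Cj\,n^a\,e^{CrU}\,(2r^3)^{R/j}.\]
\end{lemma}
\begin{proof}
Fix a maximal set $\mc Z$ of indices such that the points $X_z$, $z\in\mc Z$, are more than $h_0$ apart. For each $Y$ choose a largest matching $\pi$. For each matched index $i$ of $Y$ choose $z(i)\in\mc Z$ with $d(X_{z(i)},X_{\pi(i)})\le h_0$. Then
\begin{equation}\label{zi}
d(X_{z(i)},Y_i)\le2h_0.
\end{equation}
Call a matched index $i$ \emph{ambiguous} if $D_X(z(i))\ge2$, and \emph{heavy} if $D_X(z(i))>r^2$. If $i$ is ambiguous, then $\pi(i)$ is crowded, so there are at most $R$ ambiguous indices. Choose $o\in\{0,\dots,j-1\}$ such that at most $R/j$ of them have the form $(k,s)$ with $s\equiv o\bmod j$. All indices of this form are called \emph{stations}.

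We attach the following data to $Y$.
\begin{enumerate}
\item The residue $o$. There are $j$ possibilities.
\item The value of $z$ at the last station of each orbit, if that station is matched. There are at most $Cn^a$ possibilities.
\item The list of unmatched stations $i$. For each one we add the position of $Y_i$ to within $h_0$, and the value of $z$ at the preceding station of the same orbit if it exists and is matched. There are at most $(Cn^2/h_0)^U\le e^{CrU}$ possibilities.
\item The words $v_1,\dots,v_q$ selected in the definition of $\Phi_S(Y)$, each preceded by the $j$ symbols that precede it in the periodic itinerary. Their concatenation is a word $W$ of length at most $2rq$.
\item A set of marked positions in $W$, defined as follows. If $i$ is a heavy station, then $u_i(Y)\in S$ by \eqref{zi}, so $i$ is covered by a selected block. We mark the corresponding position of $W$. The marks are in the same order as the heavy stations, and the $j$ letters before a mark are the symbols of $Y$ at $i-j,\dots,i-1$. Given $W$, the number of possibilities is at most
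\[\sum_{m\le R/j}\binom{2rq}m\le(2r)^{R/j}\Big(1+\frac1{2r}\Big)^{2rq}\le(2r)^{R/j}e^q.\]
\item A list of $\lfloor R/j\rfloor$ integers in $[1,r^2]$, specified below. There are at most $r^{2R/j}$ possibilities.
\end{enumerate}

We recover $z$ at the matched stations in decreasing order. In view of (2) and (3), it suffices to pass from a matched station $i$ to a matched station $i-j$ preceding it in the same orbit. The value $z(i)$ tells us whether $i$ is ambiguous and whether it is heavy. By \eqref{zi},
\[d(X_{z(i-j)+j},X_{z(i)})\le2M^jh_0+2h_0\le h.\]
If $i$ is not ambiguous, this forces $z(i-j)=z(i)-j$. If $i$ is ambiguous but not heavy, it leaves at most $r^2$ candidates.

If $i$ is heavy, its mark gives a word $v$ with $Y_{i-j}=g_v(Y_i)$. By \eqref{zi}, the point $Y_i\in[0,1)$ lies in one of at most two known intervals of size at most $4h_0$. The same is then true of $Y_{i-j}$. Since $\mc Z$ is $h_0$-separated, this leaves $O(1)$ candidates for $z(i-j)$, hence at most $r^2$. In both ambiguous cases, the next integer of the list (6) names the right candidate.

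Two configurations with the same data are thus within $4h_0$ of each other at all stations. They are then within $4M^{2j}h_0\le h$ at all indices, and they coincide because $E$ is expansive. So the data determine $Y$.

It remains to sum $\Phi_S(Y)^{-1}$ over the data. Item (4), together with the factor $e^q$ from (5), contributes at most
\[\sum_{q\ge0}e^q\Big(\sum_{v\in S}l^j\frac{w(v)}{2el^jw(S)}\Big)^q\le2.\]
The other items give the remaining factors.
\end{proof}

\subsection{End of proof}
Call $(X,Y)$ \emph{diagonal} if $U(X,Y)=0$ and $R(X)=0$. For such a pair, $X_{\pi(i+1)}$ and $X_{\pi(i)+1}$ are within $(M+1)h_0\le h$ of each other, so $\pi(i+1)=\pi(i)+1$. By expansivity, $Y$ is obtained from $X$ by permuting the orbits and moving their base points. In particular the notion is symmetric in $X$ and $Y$.

Conversely, if $R(X)=0$, these operations produce $a!\,n^a$ distinct configurations $Y$. By \eqref{An}, the diagonal pairs contribute to \eqref{expand} the amount
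\[(1+O(n^{-c}))\sum_{\varsigma\in\mathfrak S_a}\Ex\int_{R(X)=0}\prod_ke^{\ii(\xi_k-\xi'_{\varsigma(k)})\tau^n_{x_k}}\,d\nu(X).\]
Lemma \ref{crowd} allows us to drop the condition $R(X)=0$, which gives the main term of Proposition \ref{moments}. By Lemma \ref{match} and \eqref{An}, it remains to prove that
\begin{equation}\label{goal}
\Sigma:=\sum_{(X,Y)\text{ not diagonal}}w(X)w(Y)e^{-n^\eta U(X,Y)}\le Cn^{a-c}.
\end{equation}

Since $J$ is Lipschitz and $nh_0\le1$, we have $w(Y)\le Ce^{CU}w(X)$. Put $S=S(X)\cup S(Y)$. By symmetry, we lose at most a factor $2$ in keeping only the pairs with $\Phi_S(Y)\le\Phi_S(X)$. Therefore
\[\Sigma\le C\sum_{(U,R)\ne(0,0)}e^{(C-n^\eta)U}\sum_S\ \sum_{\substack{R(X)=R\\S(X)\subset S}}w(X)^2\Phi_S(X)\sum_{U(X,Y)=U}\Phi_S(Y)^{-1}.\]
Here $0\le U,R\le an$. By Lemma \ref{size}, $S$ runs over the sets of at most $C(R+U)/r^2$ cells. There are $e^{O(r)}$ cells, hence at most $e^{C(R+U)/r}$ such sets. For each of them, H\"older's inequality and Lemmas \ref{crowd} and \ref{Phi} give
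\[\sum_{R(X)=R}w(X)^2\Phi_S(X)\le C\exp\Big(C\frac{R+U}r-cR-cr\one_{R\ge1}\Big).\]
We insert Lemma \ref{code} and note that $(2r^3)^{1/j}\to1$. This yields
\[\Sigma\le Cj\,n^a\sum_{(U,R)\ne(0,0)}\exp\Big(-\frac{n^\eta}2U-\frac c2R-cr\one_{R\ge1}\Big).\]
As $r\asymp\log n$, this proves \eqref{goal} and Proposition \ref{moments}.\qed

\section{Proof of Theorem \ref{sharp}}

\subsection{A thin invariant set of large weight}

\begin{lemma}\label{cantor}
Let $d>\kappa$. There are $k\ge1$, $\gamma>0$ and a set $\Lambda\subset\T$ with the following properties. For all $h\in(0,1)$, $\Lambda$ is covered by $O(h^{-d})$ arcs of size $h$. For every large multiple $n$ of $k$, the points $x\in\Fix_n$ whose orbit lies in $\Lambda$ satisfy $\sum w(x)\ge e^{2\gamma n}$.
\end{lemma}
\begin{proof}
Let $\lambda(t)=-P'(t)$ and $s(t)=P(t)+t\lambda(t)$ be the Lyapunov exponent and the entropy of the equilibrium measure $\mathsf m_t$. Put $G(t)=(\log\rho-P(t))/(t-1)$. For $t\ge2$ we have $G(t)>0$ and $\kappa(t)=1+(\log\rho)/G(t)$. A computation gives
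\[f(t):=s(t)-\lambda(t)-\log\rho=(t-1)(\lambda(t)-G(t))=(t-1)^2G'(t).\]
The function $f$ is continuous and bounded. It is positive somewhere on $(2,\infty)$, because $\kappa(3)>0=\kappa(2)$. Hence $\lambda-G=f/(t-1)$ takes arbitrarily small positive values on $(2,\infty)$. Since $\lambda\ge\inf J>0$, there is $t>2$ with
\[f(t)>0\qquad\text{and}\qquad0<1+\frac{\log\rho}{\lambda(t)}<d.\]
Write $\lambda=\lambda(t)$, and choose $s_0$ with $\lambda+\log\rho<s_0<\min(s(t),d\lambda)$.

Apply the theorems of Birkhoff and of Shannon--McMillan--Breiman to $\mathsf m_t$. For large $k$ they provide a set $\mc W$ of $\lceil e^{ks_0}\rceil$ words of length $k$, all different from $(l-1)\cdots(l-1)$, with $|I_u|=e^{-k\lambda+o(k)}$ uniformly. With $C_0$ as in \eqref{dist}, we can then fix $k$ such that
\[\sum_{u\in\mc W}w(u)\ge2C_0,\qquad\sum_{u\in\mc W}(C_0|I_u|)^d\le1.\]
Let $\Lambda_0$ be the set of points whose itinerary is an infinite concatenation of words of $\mc W$, and let $\Lambda=\bigcup_{m<k}E^m\Lambda_0$.

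Stop each concatenation $v$ as soon as $|I_v|\le h$. The resulting intervals cover $\Lambda_0$ and have size comparable to $h$. By the second inequality they satisfy $\sum|I_v|^d\le1$, which gives the covering property. By the first inequality, the periodic points coded by concatenations of $n/k$ words have total weight at least $c\,2^{n/k}$.
\end{proof}

\subsection{A cluster of orbits}
Let $\xi=n^{1/\alpha}$. For an orbit $O\subset\Fix_n$ and $x\in O$, put
\[m_O=A_n\rho^n|O|\,w(x),\qquad Z_O=\xi(\delta\tau)^n_x.\]
Then $\sum_Om_O^2=1$ and $T_{n,\xi}=\sum_Om_Oe^{\ii\xi(\tau_0)^n_O+\ii Z_O}$.

We use Sudakov's minoration \cite[Theorem 3.18]{LT}: a finite centered Gaussian family $(G_t)$ can be covered by $\exp(C(\Ex\sup_tG_t)^2/u^2)$ balls of radius $u$ in $L^2$.

\begin{lemma}\label{cluster}
There are $k\geq1$ and $\gamma>0$ such that, for every large multiple $n$ of $k$, some set $\mc C$ of orbits in $\Fix_n$ satisfies
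\[B:=\sum_{O\in\mc C}m_O\ge e^{\gamma n},\qquad\max_{O,O'\in\mc C}\Var(Z_O-Z_{O'})=o(n).\]
\end{lemma}
\begin{proof}
Since $\alpha>\kappa/H$, we can choose $d>\kappa$, a non-integer $H'\in(0,H)$ and $\eta>0$ such that $h=n^{-(1/\alpha+\eta)/H'}$ satisfies
\[\xi h^{H'}=n^{-\eta},\qquad h^{-d}\le n^{1-\eta}.\]
We have $\Ex\|\delta\tau\|_{\mc C^{H'}}<\infty$, because the part of $\delta\tau$ with $2^m\le|p|<2^{m+1}$ has expected supremum $O(\sqrt{m+1}\,2^{-mH})$.

Take $\Lambda$ from Lemma \ref{cantor}, and cover it by $O(n^{1-\eta})$ disjoint arcs $I$ of size at most $h$, with centers $y_I$. To the orbit of $x\in\Fix_n$, if it lies in $\Lambda$, associate the numbers
\[\sum_{0\le s<n,\ E^sx\in I}(E^sx-y_I)^p\qquad(p\in\mathbb N,\ p<H'),\]
rounded to multiples of $1/\xi$. This divides these orbits into $(Cn\xi)^{Cn^{1-\eta}}=e^{o(n)}$ classes. If $O$ and $O'$ are in the same class, Taylor's formula on each arc gives
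\[|Z_O-Z_{O'}|\le C\|\delta\tau\|_{\mc C^{H'}}\big(n^{1-\eta}+n\xi h^{H'}\big)\le Cn^{1-\eta}\|\delta\tau\|_{\mc C^{H'}}.\]
By Sudakov's minoration with $u^2=n^{1-\eta}$, each class splits into $e^{O(n^{1-\eta})}$ subsets on which $\Var(Z_O-Z_{O'})\le4n^{1-\eta}$. Since $A_n\rho^n\ge cn^{-1/2}$, one of these subsets has $B\ge e^{2\gamma n-o(n)}$.
\end{proof}

In the rest of this section $n$ is a large multiple of $k$.

\subsection{Divergence of the variance}
We prove (2). For $\tau_0=0$, all the terms of the second moment are positive, so
\[\Ex|T_{n,\xi}|^2=\sum_{O,O'}m_Om_{O'}e^{-\Var(Z_O-Z_{O'})/2}\ge B^2e^{-o(n)}\ge e^{\gamma n}.\]
In general we may assume that $\hat\tau_0(0)=0$, since constants do not affect $|T_{n,\xi}|$. By the Cameron--Martin theorem, the law of $\delta\tau$ has a density with respect to that of $\tau_0+\delta\tau$, and this density has finite moments of all orders. We also have $|T_{n,\xi}|^2\le e^{Cn}$. For $\theta>0$, H\"older's inequality gives
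\[e^{\gamma n}\le C_\theta\big(\Ex|T_{n,\xi}|^{2+2\theta}\big)^{\frac1{1+\theta}}\le C_\theta\big(e^{C\theta n}\,\Ex|T_{n,\xi}|^2\big)^{\frac1{1+\theta}},\]
where $T_{n,\xi}$ now refers to $\tau_0+\delta\tau$. A small value of $\theta$ proves (2).

\subsection{Failure of the convergence in law}
We use Borell's reverse hypercontractive inequality \cite{Bo}, in the two-set form given in \cite{MORSS}. Let $Z,Z'$ be independent copies of a centered Gaussian vector, and let $\widetilde Z=\varrho Z+\sqrt{1-\varrho^2}Z'$ with $0\le\varrho<1$. Then, for all Borel sets $\mc A,\mc B$,
\[\Pb(Z\in\mc A,\ \widetilde Z\in\mc B)\ge\big(\Pb(Z\in\mc A)\,\Pb(\widetilde Z\in\mc B)\big)^{1/(1-\varrho)}.\]
Taking $\varrho=1/\sqrt2$ and using the symmetry of $Z'$, we get
\begin{equation}\label{reverse}
\Pb(Z\in\mc A,\ Z-Z'\in\mc B)\ge\Pb(Z\in\mc A)^4\,\Pb(Z-Z'\in\mc B)^4.
\end{equation}

\begin{lemma}\label{angles}
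There are deterministic angles $(\phi_O)_{O\subset\Fix_n}$ such that
\[\Pb\Big(\Big|\sum_Om_Oe^{\ii\phi_O+\ii Z_O}\Big|\le n\Big)\longrightarrow0.\]
\end{lemma}
\begin{proof}
Let $Z=(Z_O)_{O\in\mc C}$, and define
\[\Psi(z)=\sum_{O\in\mc C}m_Oe^{\ii z_O},\qquad\mc B=\{z:|\Psi(z)|\ge Be^{-\gamma n/4}\}.\]
We have $|\Psi|\le B$, while $\Ex|\Psi(Z-Z')|^2\ge B^2e^{-o(n)}$ by Lemma \ref{cluster}. Hence $\Pb(Z-Z'\in\mc B)\ge e^{-o(n)}$. Let $\mc A$ be the set of $z$ such that $\Pb(z-Z'\in\mc B)\le e^{-\gamma n/8}$. By \eqref{reverse},
\[\Pb(Z\in\mc A)^4\le e^{-\gamma n/8+o(n)}\longrightarrow0.\]
Take $Q=\lceil e^{\gamma n/4}\rceil$ copies $Z^1,\dots,Z^Q$ of $Z$, independent of each other and of $\delta\tau$. With probability tending to $1$, there is $q_*$ with $Z-Z^{q_*}\in\mc B$. We take the smallest one.

Independently of all this, give each $O\in\mc C$ an independent uniform label $q(O)\in\{1,\dots,Q\}$, and draw independent uniform angles $\theta_1,\dots,\theta_Q$. Set $\phi_O=\theta_{q(O)}-Z_O^{q(O)}$ for $O\in\mc C$, and $\phi_O=0$ otherwise. The sum in the statement becomes
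\[\sum_{q=1}^Qe^{\ii\theta_q}T_q+\sum_{O\notin\mc C}m_Oe^{\ii Z_O},\qquad T_q=\sum_{q(O)=q}m_Oe^{\ii(Z_O-Z_O^q)}.\]
Given the Gaussian variables, $T_{q_*}$ has mean $\Psi(Z-Z^{q_*})/Q$, whose modulus is at least $\frac12e^{\gamma n/2}$. Its variance is at most $\sum m_O^2\le1$. So $|T_{q_*}|\ge\frac13e^{\gamma n/2}$ with probability tending to $1$. On this event, condition on everything except $\theta_{q_*}$. The sum then has modulus at most $n$ with probability $O(ne^{-\gamma n/2})$.

This proves the claim for random angles $\phi_O$ that are independent of $\delta\tau$. Fubini's theorem provides a deterministic choice.
\end{proof}

Let $\varepsilon_n\to0$ be a strict upper bound for the probability in Lemma \ref{angles}, and put
\[\mc G_n=\{\tau_0\in\mc C^0(\T):\ \Pb(|T_{n,\xi_n}|>n)>1-\varepsilon_n\}.\]
This set is open by Fatou's lemma. The orbits in $\Fix_n$ are disjoint finite sets. To any $\tau_0$ we can therefore add a continuous function, constant on each orbit and bounded by $2\pi/(n\xi_n)$, so as to obtain $\xi_n(\tau_0)^n_O\equiv\phi_O\bmod2\pi$ for all $O$. Thus every $\tau_0$ is within $2\pi/n$ of $\mc G_n$. It follows that $\bigcap_{n_0}\bigcup_{n\ge n_0}\mc G_n$ is residual, which proves (1).\qed

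\section{Proof of Theorem \ref{window}}

We first check that $\Ex|\chi_n(v)|^2\to0$ for each $v\ne0$. Let $\phi(x)=\cos2\pi x$, with the origin at a fixed point of $E$. Keeping only the modes $p=\pm1$ in the variance gives
\[\Ex|\chi_n(v)|^2\le\iint\exp\big(-v^2\sigma_1^2(\phi^n_x-\phi^n_y)^2\big)\,d\nu(x)\,d\nu(y).\]
The average of $\phi$ is $1$ on the orbit of $0$ and is smaller on all other periodic orbits. So $\phi$ is not cohomologous to a constant, and its Birkhoff sums satisfy a non-degenerate central limit theorem under $\mathsf m_2$. On each cylinder of length $n$, the sum $\phi^n$ varies by $O(1)$, and the $\nu$-mass is at most $C$ times the $\mathsf m_2$-mass. Hence $\sup_{y\in\mathbb R}\nu(|\phi^n_x-y|\le A)\to0$ for every fixed $A$, and the double integral tends to $0$.

Now consider the conditional moments
\[\mc M_{a,b}=\frac1L\int_\xi^{\xi+L}T_{n,\zeta}^a\overline{T_{n,\zeta}}^{\,b}\,d\zeta.\]
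Proposition \ref{moments} gives $\Ex\mc M_{a,b}\to a!\,\one_{a=b}$. It also expresses $\Ex|\mc M_{a,b}|^2$, up to $O(n^{-c})$, as an average over two frequencies $\zeta,\zeta'$ of a sum over $\mathfrak S_{a+b}$. Exactly $(a!)^2\one_{a=b}$ permutations pair $\zeta$ with $\zeta$ and $\zeta'$ with $\zeta'$, and each contributes $1$. Every other term is bounded by $\Ex|\chi_n(\zeta-\zeta')|$, whose average tends to $0$ by dominated convergence.

Thus $\mc M_{a,b}\to a!\,\one_{a=b}$ in $L^2$. Every subsequence has a further subsequence along which all these moments converge almost surely. The method of moments concludes the proof.\qed

\section{Discussion}
Two questions about the range remain open. First, our results say nothing at the critical exponent $\alpha=\kappa/H$.

Second, the functions $\tau_0$ built for Theorem \ref{sharp}(1) are only known to be continuous. For smooth $\tau_0$ we prove that the second moment diverges beyond the threshold, but not that convergence in law fails. The divergence could be caused by rare realizations of $\delta\tau$, so the law itself may stay Gaussian for longer. Deciding this would require a method that does not go through the moments of the full trace.

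Theorem \ref{window} concerns typical realizations of $\tau$. The case of a prescribed function, such as $\tau(x)=\sin2\pi x$ in the experiments of \cite{Go1}, is not covered.

\appendix
\section{Symbolic coding and topological pressure}\label{app}
After a rotation, which preserves the law of $\delta\tau$, we may assume that $E(0)=0$. We identify $\T$ with $[0,1)$. Let $g_0,\dots,g_{l-1}:[0,1]\to[0,1]$ be the inverse branches of $E$, in increasing order. For a word $u=u_1\cdots u_k$ of length $|u|=k$, put $g_u=g_{u_1}\circ\dots\circ g_{u_k}$ and $I_u=g_u([0,1))$. A point $x$ lies in $I_u$ exactly when its itinerary begins with $u$, and then $x=g_u(E^kx)$. The points of $\Fix_n$ correspond bijectively to the words of length $n$ other than $(l-1)\cdots(l-1)$.

The following facts are classical; see \cite{Bw,PP}. Bounded distortion gives
\begin{equation}\label{dist}
|I_u|\asymp\frac1{(E^{|u|})'(x)}\quad(x\in I_u),\qquad C_0^{-1}\le\frac{|I_{uv}|}{|I_u||I_v|}\le C_0.
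\end{equation}
The function $P$ is real analytic, convex and strictly decreasing, with $P(1)=0$. For each $t$,
\begin{equation}\label{press}
\sum_{|u|=k}|I_u|^t\asymp e^{kP(t)}.
\end{equation}
The equilibrium measure $\mathsf m_t$ of $-tJ$ is ergodic and satisfies $\mathsf m_t(I_u)\asymp e^{-|u|P(t)}|I_u|^t$. Its Lyapunov exponent is $-P'(t)$, and its entropy is $P(t)-tP'(t)\in(0,\log l]$. Under $\mathsf m_t$, the Birkhoff sums of a H\"older function that is not cohomologous to a constant satisfy a central limit theorem with positive variance.

\begin{lemma}\label{lemkappa}
For $t>2$ we have $\beta(t)>t$ and $0<\kappa(t)\le\frac{t-2}{2t-3}$, with equality on the right if $E(x)=lx$. Hence $0<\kappa\le\frac12$, and $\kappa=\frac12$ for linear maps.
\end{lemma}
\begin{proof}
Positivity of the entropy shows that $P(t)/t$ is strictly decreasing. Since $P(2)<0$, this gives $\beta(t)>t$. Convexity and $P(1)=0$ give $P(t)\ge(t-1)P(2)$, that is, $\beta(t)\le2(t-1)$. Equality holds when $P(t)=(1-t)\log l$. It remains to write $\kappa(t)=1-(t-1)/(\beta(t)-1)$.
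\end{proof}

\begin{thebibliography}{MORSS}
\bibitem[Be]{Be} M.~V. Berry, \emph{Semiclassical theory of spectral rigidity}, Proc. Roy. Soc. London Ser. A 400 (1985), 229--251.
\bibitem[BGS]{BGS} O. Bohigas, M.-J. Giannoni and C. Schmit, \emph{Characterization of chaotic quantum spectra and universality of level fluctuation laws}, Phys. Rev. Lett. 52 (1984), 1--4.
\bibitem[Bo]{Bo} C. Borell, \emph{Positivity improving operators and hypercontractivity}, Math. Z. 180 (1982), 225--234.
\bibitem[Bw]{Bw} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.
\bibitem[Fa]{Fa} F. Faure, \emph{Semiclassical origin of the spectral gap for transfer operators of a partially expanding map}, Nonlinearity 24 (2011), 1473--1498.
\bibitem[Fr]{Fr} J. Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. 195 (2008).
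\bibitem[FK]{FK} Z. F\"uredi and J. Koml\'os, \emph{The eigenvalues of random symmetric matrices}, Combinatorica 1 (1981), 233--241.
\bibitem[Go1]{Go1} L. Gossart, \emph{Flat traces for a random partially expanding map}, arXiv:1902.00270.
\bibitem[Go2]{Go2} L. Gossart, \emph{Flat traces for a random partially hyperbolic map}, arXiv:2006.14753.
\bibitem[GO1]{GO1} B. Gutkin and V.~Al. Osipov, \emph{Counting of Sieber--Richter pairs of periodic orbits}, arXiv:1109.3329.
\bibitem[GO2]{GO2} B. Gutkin and V.~Al. Osipov, \emph{Clustering of periodic orbits and ensembles of truncated unitary matrices}, arXiv:1305.0059.
\bibitem[LT]{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.
\bibitem[MORSS]{MORSS} E. Mossel, R. O'Donnell, O. Regev, J.~E. Steif and B. Sudakov, \emph{Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality}, Israel J. Math. 154 (2006), 299--336.
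\bibitem[Mo]{Mo} J. Moy, \emph{Smooth spectral statistics of random perturbations of Schr\"odinger operators near Anosov energy levels}, arXiv:2610.09869.
\bibitem[NTW]{NTW} Y. Nakano, M. Tsujii and J. Wittsten, \emph{The partial captivity condition for $U(1)$ extensions of expanding maps on the circle}, Nonlinearity 29 (2016), 1917--1925.
\bibitem[PP]{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).
\bibitem[SR]{SR} M. Sieber and K. Richter, \emph{Correlations between periodic orbits and their r\^ole in spectral statistics}, Phys. Scripta T90 (2001), 128--133.
\bibitem[Ts]{Ts} M. Tsujii, \emph{Decay of correlations in suspension semi-flows of angle-multiplying maps}, Ergodic Theory Dynam. Systems 28 (2008), 291--317.
\end{thebibliography}
\end{document}
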